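# The Binding of Singlet Excitons in Polydiacetylene at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pariser-Parr-Pople Hamiltonian of polydiacetylene is studied without approximation, for arbitrary transfer integrals and on-site repulsion. The long-range interaction may be any completely monotone potential with a Coulomb tail, such as the Mataga-Nishimoto potential. Whenever the charge gap $\Delta$ remains open, the singlet $1B_u$ is proved to lie below it by an amount independent of chain length. If the $1B_u$ lies above $\Delta/2$, as it does in experiment, the $2A_g$ is also bound. There are then singlet states with any sufficiently large particle-hole separation $R$, whose mean excitation energy is at most $\Delta-v(R)+O(R^{-8/7})$, where $v$ is the bare potential. Hence the states below the charge gap have no maximum size. The proof localises an added electron and reflects it into a hole. The Ohno potential is covered only for large on-site repulsion.

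## INTRODUCTION

Polydiacetylene (PDA) forms long, ordered and nearly isolated chains, and is therefore a standard test for theories of excitons in one dimension. Its optical gap is about 1.9 eV and its single-particle gap about 2.4 eV [1]. The difference is attributed to the binding of an electron and a hole. Since the interactions are comparable to the band width, this binding is not a perturbative effect.

Abe, Yu and Su obtained the excitons of a Peierls chain within the space of single particle-hole excitations [2]. Race, Barford and Bursill solved the Pariser-Parr-Pople (PPP) model of PDA by the density matrix renormalisation group (DMRG) method, for up to 102 atoms [3]. They found the $1B_u$, $2A_g$ and $mA_g$ below the charge gap, and assigned the $nB_u$ to the band edge, partly because its particle-hole separation grows with chain length up to 26 atoms. Barford, Bursill and Smith derived effective two-particle models, with hydrogen-like families of excitons, in the weak- and strong-coupling limits [4]. Barcza and co-workers reproduced the measured binding energy by DMRG and found a second exciton bound by 0.1 eV [1,5]. Each of these results rests on a truncation, a limit of the coupling, or an extrapolation in length at chosen parameters.

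Few exact results are available. Tian proved that the spin gap of the half-filled Hubbard model does not exceed its charge gap [6], but this concerns the triplet. Lemm *et al.* compared neutral and charge gaps in fractional quantum Hall models [7]. The singlet of a chain is more delicate, since it need not be bound at all: in the strongly coupled extended Hubbard chain, binding requires the nearest-neighbour repulsion to exceed a threshold [8].

Here we prove that a Coulomb tail removes any such threshold. To our knowledge this is the first proof of singlet binding in a PPP chain that holds at all couplings and uniformly in length. No numerical calculation is used.

## MODELLING POLYDIACETYLENE

### Geometric Structure

The charge gap of an open chain can be set by states at its ends, so we describe the bulk by a ring. It has an even number $M$ of unit cells and $n=4M$ atoms, at positions $x_j$ along a backbone that is treated as straight. The cell length is the unit of distance.

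Cell boundaries are placed at the centres of the double bonds. Two antipodal boundaries define a *mirror*, and exchanging the two halves of the ring represents the inversion symmetry of PDA.

### Electronic Structure

Each atom carries one $\pi$ orbital, with charge $q_j=n_{j\uparrow}+n_{j\downarrow}-1$ in units of the electron charge. The particle-hole operator $J$ acts as $c_{j\sigma}\to(-1)^jc^\dagger_{j\sigma}$ and reverses every $q_j$.

Phases are fixed so that the neutral ground state is even under both $J$ and inversion. By $A_g$ we mean the neutral singlets that are even under both, and by $B_u$ those that are odd under both. These are the sectors usually written $^1A_g^+$ and $^1B_u^-$. On a ring these labels do not fix the centre-of-mass momentum.

## THE PARISER-PARR-POPLE HAMILTONIAN

The Hamiltonian is

$$
H=-\sum_{j\sigma}t_j\big(c^\dagger_{j\sigma}c_{j+1\sigma}+\text{h.c.}\big)+U\sum_j\big(n_{j\uparrow}-\tfrac12\big)\big(n_{j\downarrow}-\tfrac12\big)+\tfrac12\sum_{i\ne j}V_{ij}q_iq_j .\tag{1}
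$$

The $t_j$ take arbitrary positive values on the single, double and triple bonds, and $U$ is arbitrary. We use antiperiodic boundary conditions, which give a closed shell for $n=4M$.

Two atoms separated by an arc of length $r$ interact along both arcs, so that $V_{ij}=v(r)+v(M-r)$. We assume that

$$
v(r)=\int_0^\infty e^{-kr}\,d\nu(k),\qquad \nu\ge0,\qquad \lim_{r\to\infty}rv(r)=\kappa>0 .\tag{2}
$$

Here $\kappa$ is $e^2$ divided by the dielectric constant of the medium. Three standard potentials satisfy (2).

| Potential | $v(r)$ | $d\nu/dk$ |
|---|---|---|
| Coulomb | $\kappa/r$ | $\kappa$ |
| Mataga-Nishimoto [9] | $\kappa/(r+a)$ | $\kappa e^{-ka}$ |
| Screened potential used for PDA in [1] | $(\kappa\sqrt\pi/a)\,e^{r^2/a^2}\mathrm{erfc}(r/a)$ | $\kappa e^{-k^2a^2/4}$ |

Let $E_0(N)$ be the lowest energy with $N$ electrons, and write $E_0=E_0(n)$. By particle-hole symmetry the charge gap is

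$$
\Delta=E_0(n+1)+E_0(n-1)-2E_0=2\,[E_0(n+1)-E_0].\tag{3}
$$

Excitation energies such as $E(1B_u)$ are measured from $E_0$. As in [3], a state is called bound if it lies below $\Delta$.

## RESULTS AND DISCUSSION

Fix any $\eta>0$. The constants $b$, $c$, $C$, $M_0$ and $R_0$ below are positive and depend only on $\eta$, $v$ and $t=\max_jt_j$. In particular, they are independent of $M$ and $U$. The proofs are given in the Appendix.

### Vertical Excitation Energies

**Theorem 1.** *For all even $M\ge M_0$,*

$$
E(1B_u)\le\max\{\Delta/2+\eta,\ \Delta-b\}.\tag{4}
$$

*Hence, if $\Delta\ge4\eta$, the binding energy of the $1B_u$ is at least $\min\{b,\eta\}$.*

Inequality (4) assumes nothing about the spectrum or the existence of quasiparticles. Since $\eta$ is arbitrary, the singlet is bound in the infinite chain whenever the charge gap stays open. The transfer integrals may also be equal, so the theorem applies to Mott insulators as well as to Peierls insulators.

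### Particle-hole Separation

We measure separation directly from the charges. For an arc $I$, let $u_I$ be the trapezoid that vanishes outside $I$, equals 1 on its middle four fifths, and is linear in between. The charge in $I$ is defined as $T_I=\sum_ju_I(x_j)q_j$.

We now suppose that

$$
E(1B_u)\ge\Delta/2+\eta .\tag{5}
$$

This says that the binding energy is smaller than the excitation energy. It holds for the measured values, 1.9 and 2.4 eV, and for the extrapolated values of [3], 3.0 and 5.7 eV.

**Theorem 2.** *Assume (5), and let $R_0\le R\le M^{7/8}$. There are mirror-image arcs $I$ and $\bar I$, of length at most $R^{6/7}$ and with centres $R+O(1)$ apart, and a normalised neutral singlet $\Psi$, with the following properties.*

*(i) Every configuration of $\Psi$ has $T_I\ge3/4$ and $T_{\bar I}\le-3/4$.*

*(ii) The states $\Psi_\pm=(\Psi\pm J\Psi)/\sqrt2$ are normalised, have $A_g$ and $B_u$ symmetry respectively, and satisfy*

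$$
\langle\Psi_\pm|H|\Psi_\pm\rangle-E_0\le\Delta-v(R)+CR^{-8/7}.\tag{6}
$$

Thus the fully correlated electron and hole attract at least as strongly as two bare point charges, to leading order in $1/R$. This attraction is the ingredient that produces the hydrogen-like families of the effective models [4].

**Corollary.** *Assume (5) and $M\ge M_0$.*

*(a) $E(2A_g)\le\Delta-b$.*

*(b) For each $R$ in Theorem 2, there is a normalised superposition of bound $B_u$ eigenstates in which $|T_I-T_{\bar I}|\ge3/2$ with probability at least $v(R)/2\Delta$. In the ground state this probability is at most $\exp(-cR^{3/7})$.*

The bound states therefore reach arbitrarily large separations, with a weight that falls no faster than $1/R$. They cannot be exhausted by a few exponentially localised excitons. It also follows that a separation which grows over a finite range of chain lengths does not by itself identify a state, such as the $nB_u$, as unbound.

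### The Ohno Potential

The Ohno potential used in [3] is $\kappa/\sqrt{r^2+a^2}$, with $a=\kappa/U$. Its spectral density $\kappa J_0(ka)$ changes sign, so it does not satisfy (2). However, Theorem 1 is stable.

Add to $V_{ij}$ any $\delta V_{ij}$ with the symmetries of the ring. Let $\omega$ be the sum of $|\delta V_{ij}|$ over pairs on opposite sides of a mirror. Then

$$
E(1B_u)\le\max\{\Delta/2+\eta+2\omega,\ \Delta-b+4\omega\}.\tag{7}
$$

Changes within a unit cell have $\omega=0$ and are unrestricted. The Ohno potential differs from $\kappa/r$ by at most $\kappa a^2/2r^3$, which gives $\omega=O(U^{-2})$ uniformly in $M$. Since $b$ is independent of $U$, binding follows for $\Delta\ge4\eta$ and sufficiently large $U$. We have not shown that the value $U=10.06$ eV of [3] is large enough, nor have we treated the zigzag geometry.

## CONCLUSIONS

The binding of the $1B_u$, previously computed for particular chains and parameters, is an exact property of every insulating PPP chain whose interaction satisfies (2). Under condition (5) the $2A_g$ is bound as well, and the bound states extend to arbitrarily large particle-hole separations.

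The constant $b$ has not been evaluated and is expected to be far smaller than the true binding energy, so DMRG remains the source of numerical values. The theorems do not determine oscillator strengths or the order of the $1B_u$ and $2A_g$. An extension to the Ohno potential at all couplings remains open.

## APPENDIX

The proof uses several known tools. The reflection-positive form of a fermion Hamiltonian is due to Lieb and to Macris and Nachtergaele [10], and the treatment of long-range potentials follows [11]. The polar decomposition argument is that of [12], which Tian applied to a reflection in spin [6]. Bachas used reflection positivity to show that static mirror charges attract [13]. Lemma 2 is the IMS localisation formula, and the competition between localisation energy and a Coulomb tail is the mechanism of Zhislin's theorem for atoms [14].

The additional difficulty here is that a direct measurement of position on a scale $\ell$ disturbs the filled background at a cost of order $1/\ell$, which is comparable to the attraction. Lemmas 3–5 reduce this cost to $\ell^{-4/3}$.

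**Notation.** A configuration is a state of the occupation basis, and $\Pr$ denotes probability in that basis. The mean energy of a normalised state is $\mathcal E(\phi)$. With $n+1$ electrons we put

$$
\varepsilon(\phi)=\mathcal E(\phi)-E_0-\Delta/2\ge0 .
$$

For a real function $F$ on the ring, let

$$
Y_F=\sum_jF(x_j)q_j,\qquad \|F\|^2=\sum_j[F(x_{j+1})-F(x_j)]^2 .
$$

One hop changes $Y_F$ by at most $\|F\|$. The function $\chi(s)$ is 0 for $s\le1/2$, 1 for $s\ge1$, and linear in between. The value of $C$ may change from line to line.

### 1. Reflection

Fix a mirror, and let the left half be $0<x<M/2$. Number its sites $i=1,\dots,n/2$ from $x=0$, and let $\bar i$ be the image of $i$. A gauge transformation puts the antiperiodic sign on the bond at $x=M/2$.

Define $d_{i\sigma}=(-1)^ic^\dagger_{\bar i\sigma}$. Let $a_{i\sigma}$ be real fermion matrices for half of the ring, with parity operator $P$. We represent

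$$
c_{i\sigma}=a_{i\sigma}\otimes1,\qquad d^\dagger_{i\sigma}=-P\otimes a^\dagger_{i\sigma}P .
$$

The right half then has the same real Hamiltonian $H_L$ as the left half, and $q_{\bar i}=-1\otimes q_i$. Since $n/2$ is even, each of the two crossing bonds contributes $-t_d\sum_\sigma(a^\dagger_{i\sigma}P\otimes a^\dagger_{i\sigma}P+\text{h.c.})$, where $t_d$ is the double-bond integral.

The interaction between the halves is $-\sum_{ij}K_{ij}\,q_i\otimes q_j$, where

$$
K_{ij}=v(x_i+x_j)+v(M-x_i-x_j).
$$

By (2), both terms are positive semidefinite kernels. Factorising $K_{ij}=\sum_kb_{ki}b_{kj}$ gives

$$
H=H_L\otimes1+1\otimes H_L-\sum_kB_k\otimes B_k ,\tag{A1}
$$

with real matrices $B_k$, among which are the $\sum_ib_{ki}q_i$.

A state is now a matrix $W$, on which $B\otimes B$ acts as $BWB^\dagger$. Total charge and spin act as commutators with the corresponding left-half matrices. The operator $J$ acts as conjugation by a real orthogonal matrix. Transposition, denoted $\Theta$, commutes with $H$ and $J$, and in the neutral sector it is $J$ times inversion. Thus $A_g$ and $B_u$ are the $\Theta$-even neutral singlets with $J=+1$ and $J=-1$. By translation symmetry their energies do not depend on the mirror.

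**Lemma 1.** *For any normalised $\phi$ there are normalised $\Theta$-even neutral singlets $\Psi_L$ and $\Psi_R$, whose charge distributions agree with that of $\phi$ on the left and right halves respectively, such that*

$$
\mathcal E(\Psi_L)+\mathcal E(\Psi_R)\le2\mathcal E(\phi)-\Gamma,\qquad\Gamma\ge0 .\tag{A2}
$$

*Moreover, for every $x_0>0$,*

$$
\Gamma\ge2\langle Y_w\rangle_\phi-v(2x_0),\qquad w(x)=v(|x|+x_0),\quad |x|\le M/2.\tag{A3}
$$

*Proof.* Write the matrix of $\phi$ as $W=Au$, with $A\ge0$ and $u$ unitary. Put

$$
A'=u^\dagger Au,\qquad X_k=A^{1/2}B_kA^{1/2},\qquad X_k'=A^{1/2}uB_ku^\dagger A^{1/2}.
$$

The expectations of $B_k\otimes B_k$ in $W$, $A$ and $A'$ are $\mathrm{Tr}\,X_kX_k'^\dagger$, $\|X_k\|_2^2$ and $\|X_k'\|_2^2$, in the Hilbert-Schmidt norm. Hence

$$
\mathcal E(A)+\mathcal E(A')=2\mathcal E(W)-\Gamma,\qquad\Gamma=\sum_k\|X_k-X'_k\|_2^2 .
$$

Let $m_i=\langle q_i+q_{\bar i}\rangle_\phi$. For the Coulomb terms, $\|A\|_2=1$ gives

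$$
\|X_k-X_k'\|_2\ge|\mathrm{Tr}\,A(X_k-X_k')|=\Big|\sum_ib_{ki}m_i\Big| .
$$

Therefore $\Gamma\ge\sum_{ij}v(x_i+x_j)m_im_j$. This quadratic form is non-negative on the distribution $m$ minus a unit charge at $x_0$, and expanding it gives (A3).

It remains to obtain singlets. Lieb's theorem [15] states that $\rho\mapsto\mathrm{Tr}\,\rho^{1/2}B\rho^{1/2}B^\dagger$ is concave on positive matrices for every $B$. Thus $\mathcal E(\rho^{1/2})$ is convex in $\rho$. It is also invariant under spin rotations, charge rotations and complex conjugation.

Average $A^2=WW^\dagger$ and $A'^2=W^\dagger W$ over these operations, and take square roots. The energies do not increase and the charge distributions are unchanged. The resulting matrices are real and symmetric, and commute with charge and spin. ∎

Lemma 1 implies $\Delta\ge0$. Applied to a neutral ground state, with a further average over $J$, it gives a singlet ground state $\psi_0$ with $J=\Theta=+1$. This state is non-degenerate by the Perron-Frobenius argument of Lieb and Mattis [16], because with our boundary condition all hopping elements at $S_z=0$ are non-positive. This confirms the phase convention of the main text.

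### 2. Cut-offs

Let $\theta$ be a real function of the charges. In each configuration, let $D_\theta$ be the sum over bonds of the largest squared change of $\theta$ under a hop across that bond. We call $\phi_1=(\sin\theta)\phi$ and $\phi_2=(\cos\theta)\phi$ the *branches* of $\phi$.

**Lemma 2.** *If $h$ differs from $H$ by a constant, then*

$$
\langle\phi_1|h|\phi_1\rangle+\langle\phi_2|h|\phi_2\rangle\le\langle\phi|h|\phi\rangle+t\langle D_\theta\rangle_\phi .
$$

*Proof.* The left side minus $\langle\phi|h|\phi\rangle$ is

$$
\sum_{ss'}\bar\phi_sH_{ss'}\phi_{s'}\,[\cos(\theta_s-\theta_{s'})-1].
$$

Use $2|\phi_s\phi_{s'}|\le|\phi_s|^2+|\phi_{s'}|^2$ and $1-\cos y\le y^2/2$. Each configuration allows at most two hops per bond. ∎

For $n+1$ electrons take $h=H-E_0-\Delta/2\ge0$. Then some non-zero branch, once normalised, has $\varepsilon\le\varepsilon(\phi)+t\langle D_\theta\rangle$. Any branch obeys this bound divided by its squared norm.

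### 3. Two charged regions

From now on we assume (5), and $\phi$ is a normalised state with $n+1$ electrons.

**Lemma 3.** *If $F$ and $G$ are supported on opposite sides of a mirror, then for $\delta,\delta'>0$,*

$$
\Pr\big(|Y_F|\ge\delta,\ |Y_G|\ge\delta'\big)\le C\left[\varepsilon(\phi)+\frac{\|F\|^2}{\delta^2}+\frac{\|G\|^2}{\delta'^2}\right].
$$

*Proof.* We may suppose $\|F\|<\delta/2$ and $\|G\|<\delta'/2$, since otherwise the bound is trivial for $C\ge4$. Take

$$
\theta=\tfrac\pi2\,\chi(|Y_F|/\delta)\,\chi(|Y_G|/\delta').
$$

Split $(\sin\theta)\phi$ into four parts according to the signs of $Y_F$ and $Y_G$. These parts are orthogonal, and no hop connects them. Apply Lemma 1 to a normalised part $\xi$, with $F$ on the left.

In $\Psi_L$ the charge $Y_F$ has a fixed sign and modulus greater than $\delta/2$. In $J\Psi_L$ it has the opposite sign. These two states are therefore orthogonal and unconnected by $H$. It follows that $(\Psi_L-J\Psi_L)/\sqrt2$ is a $B_u$ state with the same energy as $\Psi_L$, so $\mathcal E(\Psi_L)\ge E_0+E(1B_u)$. The same holds for $\Psi_R$.

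By (A2) and (5), $\varepsilon(\xi)\ge\eta$. Lemma 2 now gives

$$
\eta\,\|(\sin\theta)\phi\|^2\le\varepsilon(\phi)+t\langle D_\theta\rangle .
$$

Finally, $D_\theta\le C(\|F\|^2/\delta^2+\|G\|^2/\delta'^2)$, and $\sin\theta=1$ on the event in question. ∎

Any two non-overlapping arcs that consist of whole cells, each of length at most $M/2$, are separated by a mirror. Indeed, for arcs $[0,y_1]$ and $[y_2,y_3]$ take the mirror through $\max\{y_1,y_3-M/2\}$. For large $M$, Lemma 3 therefore also applies to any two arcs of length at most $0.45M$ with gaps of at least 1 between them.

**Lemma 4.** *Let $F_1,\dots,F_K$ be supported in an arc $S$ of length at most $M/4$. Suppose that every configuration of $\phi$ has $Y_{F_k}\ge1/60$ for some $k$. Let $G$ vanish within distance 1 of $S$, and put*

$$
\beta=\|G\|^2/\delta^2,\qquad p=C_1\sum_{k=1}^K\big[\varepsilon(\phi)+\|F_k\|^2+\beta\big],
$$

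*where $C_1$ is a sufficiently large constant. If $p\le1/2$, there is a normalised state $\phi'$, supported on configurations of $\phi$ with $|Y_G|\le\delta$, such that*

$$
\varepsilon(\phi')\le(1+2p)\,[\varepsilon(\phi)+C\beta p].
$$

*Proof.* Use a partition of unity with slopes $O(1/M)$ to write $G=G_1+G_2+G_3$. Each $G_i$ is supported in an arc of length at most $0.45M$, at distance at least 1 from $S$. Since $G$ vanishes at some site, $\max_j|G(x_j)|^2\le n\|G\|^2$, and so $\|G_i\|\le C\|G\|$.

Lemma 3, summed over the pairs $(F_k,G_i)$, gives $\Pr(|Y_G|\ge\delta/4)\le p$. For $C_1\ge16$, the condition $p\le1/2$ also gives $\|G\|<\delta/4$.

Take $\theta=\frac\pi2\chi(|Y_G|/\delta)$. Then $D_\theta\le C\beta$, and $D_\theta$ vanishes unless $|Y_G|\ge\delta/4$. The cosine branch has squared norm at least $1-p$, and Lemma 2 completes the proof. ∎

### 4. Localising the electron

A state is *confined* to $I$ if all its configurations have $|T_I-1|\le1/4$. Since the total charge is 1, we have $1-T_I=Y_{1-u_I}$. Lemma 4 with $G=1-u_I$ and $\delta=1/4$ therefore produces confinement.

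**Lemma 5.** *There is a constant $\ell_0$ such that, for $\ell_0\le\ell\le M/4$, some state with $n+1$ electrons is confined to an arc of length between $3\ell/4$ and $\ell$, and has*

$$
\varepsilon\le C\,(\ell^{-4/3}+M^{-1}).
$$

*Proof. First arc.* Take 20 equally spaced tent functions $F_k$ that sum to 1, each supported in an arc of length $M/10$. Start from a ground state with $n+1$ electrons. Apply Lemma 2 with $\theta=\frac\pi2\chi(30Y_{F_k})$ for $k=1,2,\dots$, each time keeping the branch of lower mean energy. Stop when this is the sine branch.

Each cosine branch has $Y_{F_k}<1/30$, whereas $\sum_kY_{F_k}=1$, so the process stops. The resulting state has $\varepsilon\le C/M$ and $Y_{F_k}>1/60$ for a fixed $k$. Lemma 4 confines it to a concentric arc of length $M/4$, still with $\varepsilon\le C/M$.

*Shrinking the arc.* Suppose that $\phi$ is confined to $I=[0,L]$, with $\ell_0\le L\le M/4$ and $\varepsilon(\phi)\le L^{-2/3}$. Divide $[0.45L,0.55L]$ into $K=\lceil L^{1/3}\rceil$ intervals of length $r=L/(10K)$. For large $\ell_0$ we have $r\ge8$.

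Let $s_k$ fall linearly from 1 to 0 across the $k$th interval, and be constant on either side within $I$. Put $F_k=u_Is_k$ and $G_k=u_I-F_k$. Then

$$
\|F_k\|^2,\ \|G_k\|^2\le CK/L,\qquad Y_{F_k}+Y_{G_k}\ge3/4\ \text{ in every configuration of }\phi .
$$

Choose

$$
\theta=\frac{\pi}{2K}\sum_{k=1}^K\chi(2Y_{F_k}).\tag{A4}
$$

Call $k$ *active* if $1/8\le Y_{F_k}\le5/8$, and let $N$ be the number of active indices. A hop changes $Y_{F_k}$ by at most $1/r\le1/8$, so only active terms of (A4) can change.

The left ramp of $u_I$ meets $O(L)$ bonds, across each of which $\theta$ changes by at most $CN/(KL)$. Each active interval meets $O(r)$ bonds, across each of which its term changes by at most $C/(Kr)$. A bond meets at most two intervals, and $N\le K$. Hence

$$
D_\theta\le C\left[\frac{N^2}{K^2L}+\frac{N}{K^2r}\right]\le\frac{CN}{KL}.
$$

If $k$ and $k'\ge k+2$ are both active, then $Y_{F_k}\ge1/8$ and $Y_{G_{k'}}\ge1/8$. The supports of these two functions are at least $r$ apart, so Lemma 3 applies. The number of such pairs is at least $N-2$. Therefore

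$$
\langle N\rangle\le2+CK^2\,(L^{-2/3}+K/L)\le C .
$$

By Lemma 2, one branch has $\varepsilon\le\varepsilon(\phi)+CL^{-4/3}$.

In every configuration of the sine branch, some $Y_{F_k}>1/4$, and all the $F_k$ are supported in $S=[0,0.55L]$. In every configuration of the cosine branch, some $Y_{G_k}>1/4$, and all the $G_k$ are supported in $S=[0.45L,L]$.

In either case let $I'$ be concentric with $S$ and of length $3L/4$. The flat part of $u_{I'}$ contains $S$ with a margin of $L/40$. Lemma 4 applies with $\beta\le C/L$ and $p\le CL^{-1/3}$. It gives a state confined to $I'$ with

$$
\varepsilon'\le(1+CL^{-1/3})\,[\varepsilon(\phi)+CL^{-4/3}].\tag{A5}
$$

*Iteration.* Put $L_m=(3/4)^mM/4$, and stop at the first $L_m\le\ell$. For large $\ell_0$, the product of all the prefactors in (A5) is at most 2. Summing the geometric series gives

$$
\varepsilon_m\le C\,(M^{-1}+L_m^{-4/3}).
$$

This is at most $L_m^{-2/3}$ for large $\ell_0$, so the hypothesis of each step is satisfied. ∎

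### 5. Proofs of the theorems

*Proof of Theorem 2.* Put $\ell=R^{6/7}$. Since $M\ge R^{8/7}$, Lemma 5 gives a state $\phi$ confined to an arc $I$, with $\varepsilon(\phi)\le CR^{-8/7}$. Choose the mirror so that the centre of $I$ is at a position $x_0$ with $|2x_0-R|\le1$.

We must estimate $\langle Y_w\rangle$ in (A3). Convexity of $v$ gives $|v'(r)|\le2v(r/2)/r\le C/r^2$ for $r\ge1$. Let $I^+$ be concentric with $I$ and of length $2\ell$, and write

$$
w-v(2x_0)=z_{\rm in}+z_{\rm out},\qquad z_{\rm in}=[w-v(2x_0)]\,u_{I^+}.
$$

The total variation of $z_{\rm in}$ is at most $C\ell/R^2=CR^{-8/7}$, and $\|z_{\rm out}\|^2\le CR^{-3}$.

For the outer part, apply Lemma 4 with $K=1$, $F_1=u_I$, $G=z_{\rm out}$ and $\delta=R^{-8/7}$. Both $\beta$ and $p$ are at most $CR^{-5/7}$. The new state $\phi'$ is still confined to $I$, and has

$$
\varepsilon(\phi')\le CR^{-8/7},\qquad|Y_{z_{\rm out}}|\le R^{-8/7}.
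$$

For the inner part, let $Q$ be the total charge of an arc of whole cells, of length at most $2\ell+2$. Split its complement into two arcs of whole cells, each of length at most $M/2$. If $|Q|\ge\lambda\ge3$, one of these two arcs has charge of modulus at least $\lambda/3$. Lemma 3, applied to indicator functions, gives

$$
\Pr(|Q|\ge\lambda)\le C\,[\varepsilon(\phi')+\lambda^{-2}].
$$

Since $|Q|\le C\ell$, integration over $\lambda$ yields $\langle|Q|\rangle\le C[1+\ell\,\varepsilon(\phi')]\le C$. Any sub-arc of $I^+$ differs from such an arc by a bounded number of sites, so its charge obeys the same bound. Summation by parts then bounds $|\langle Y_{z_{\rm in}}\rangle|$ by $C$ times the total variation of $z_{\rm in}$.

The total charge is 1, so these estimates give $\langle Y_w\rangle_{\phi'}\ge v(2x_0)-CR^{-8/7}$. By (A3),

$$
\Gamma\ge v(R)-CR^{-8/7}.
$$

Apply Lemma 1 to $\phi'$ and set $\Psi=\Psi_L$. Since $\mathcal E(\Psi_R)\ge E_0$,

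$$
\mathcal E(\Psi)-E_0\le\Delta+2\varepsilon(\phi')-\Gamma\le\Delta-v(R)+CR^{-8/7}.
$$

The state $\Psi$ inherits $T_I\ge3/4$ from $\phi'$, and invariance under $\Theta$ gives $T_{\bar I}\le-3/4$. A hop changes $T_I$ by at most $C/\ell$. Hence $\Psi$ and $J\Psi$ are orthogonal and unconnected by $H$, and $\Psi_\pm$ have the same energy as $\Psi$. ∎

*Proof of Theorem 1.* If (5) fails, (4) is immediate. Otherwise, use $rv(r)\to\kappa$ to enlarge $R_0$ so that $CR^{-8/7}\le v(R)/2$ for all $R\ge R_0$. Apply the variational principle to $\Psi_-$ at $R=R_0$. This gives (4) with $b=v(R_0)/2$ and $M_0=R_0^{8/7}$. ∎

*Proof of the Corollary.* Put $Y=T_I-T_{\bar I}$, which is even under $\Theta$ and odd under $J$. Let $s\ge\delta$, where $\delta$ exceeds the change of $Y$ in one hop. Let $\theta$ rise linearly from 0 at $|Y|=s$ to $\pi/2$ at $|Y|=s+\delta$, and be constant elsewhere.

Then $(\sin\theta)\psi_0=\xi+J\xi$, where $\xi$ is the part with $Y>0$. The $B_u$ vector $\xi-J\xi$ has the same norm and energy. Also, $D_\theta\le C/(\ell\delta^2)$, and it vanishes unless $|Y|\ge s-\delta$. Since $E(1B_u)\ge\eta$, Lemma 2 gives, in the ground state,

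$$
\eta\Pr(|Y|\ge s+\delta)\le\frac{C}{\ell\delta^2}\Pr(|Y|\ge s-\delta).
$$

Take $\delta$ to be a large multiple of $\ell^{-1/2}$ and iterate. This yields $\Pr(|Y|\ge1/2)\le e^{-c\sqrt\ell}$, which proves the ground-state claim in (b).

For (a), take $\theta=\frac\pi2\chi(|Y|)$. By Lemma 2 and the last estimate, the normalised cosine branch of $\psi_0$ is an $A_g$ state with excitation energy at most $C/\ell$. It is supported on $|Y|<1$, whereas $\Psi_+$ is supported on $|Y|\ge3/2$. The two states are orthogonal and unconnected by $H$. The min-max principle at $R=R_0$ gives

$$
E(2A_g)\le\max\{C/\ell,\ \Delta-b\}.
$$

Inequality (5) and $E(1B_u)\le\Delta-b$ imply $\Delta-b\ge\eta$. This exceeds $C/\ell$ if $R_0$ is chosen large enough.

For (b), let $\mathcal P$ project onto the neutral eigenstates below $E_0+\Delta$. Then

$$
-\Delta\|\mathcal P\Psi_-\|^2\le\langle\Psi_-|H-E_0-\Delta|\Psi_-\rangle\le-v(R)/2 .
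$$

The normalised state $\mathcal P\Psi_-/\|\mathcal P\Psi_-\|$ therefore has squared overlap at least $v(R)/2\Delta$ with $\Psi_-$, which is supported on $|Y|\ge3/2$. ∎

*Proof of (7).* The terms of $\delta V$ within each half are absorbed into $H_L$. The remaining terms have operator norm at most $\omega$, and so add at most $4\omega$ to the right side of (A2). Lemma 2 is unchanged, because $\delta V$ is diagonal.

Lemma 3 then holds whenever $E(1B_u)\ge\Delta/2+\eta+2\omega$. Lemmas 4 and 5 follow as before, and the bound (6) acquires the term $4\omega$. The ground state stays non-degenerate as $\delta V$ is switched on, so its symmetry labels are preserved. ∎

## REFERENCES

[1] G. Barcza, Ö. Legeza, F. Gebhard and R. M. Noack, Phys. Rev. B **81**, 045103 (2010); arXiv:0908.4160.

[2] S. Abe, J. Yu and W. P. Su, Phys. Rev. B **45**, 8264 (1992).

[3] A. Race, W. Barford and R. J. Bursill, *The low-lying excitations of polydiacetylene*, arXiv:cond-mat/0103238.

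[4] W. Barford, R. J. Bursill and R. W. Smith, Phys. Rev. B **66**, 115205 (2002).

[5] G. Barcza, W. Barford, F. Gebhard and Ö. Legeza, Phys. Rev. B **87**, 245116 (2013); arXiv:1303.2492.

[6] G.-S. Tian, Phys. Rev. B **58**, 7612 (1998); arXiv:cond-mat/9807272.

[7] M. Lemm, B. Nachtergaele, S. Warzel and A. Young, arXiv:2410.11645.

[8] F. H. L. Essler, F. Gebhard and E. Jeckelmann, Phys. Rev. B **64**, 125119 (2001).

[9] N. Mataga and K. Nishimoto, Z. Phys. Chem. (Neue Folge) **13**, 140 (1957).

[10] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994); N. Macris and B. Nachtergaele, J. Stat. Phys. **85**, 745 (1996).

[11] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[12] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[13] C. P. Bachas, J. Phys. A **40**, 9089 (2007); arXiv:quant-ph/0611082.

[14] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

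[15] E. H. Lieb, Adv. Math. **11**, 267 (1973).

[16] E. H. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).
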